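\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MT}{Theorem \ref{t:main}}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Np}{\mathbb{N}^{+}}
\newcommand{\I}{\mathcal{I}}

\title{Ulam's invariance problem for the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be the Hilbert cube and let $\mu$ be its product measure. We construct a compatible translation invariant metric on $Q$, induced by an inner product, for which a compact set of measure close to $1$ is isometric to a null set. Hence Ulam's conjecture on the invariance of $\mu$ fails for general translation invariant metrics, and J.~Mycielski's theorem on open sets does not extend to closed sets. The metric can be chosen $(1+\varepsilon)$-bi-Lipschitz equivalent to a weighted Euclidean metric. In the other direction, we prove the conjecture for all weighted $\ell_p$ metrics, $1\leq p<\infty$, and we show that on the generic affine copy of $Q$ in an infinite dimensional Banach space $\mu$ is a generalized Hausdorff measure.
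\end{abstract}

\maketitle

\section{Introduction}

Lebesgue measure can be computed from distances alone, so isometric Borel subsets of $\R^n$ have the same volume. This phenomenon is very robust. C.~Bandt \cite{Ba} proved that for every compatible left invariant metric on a locally compact group, isometric Borel sets have the same Haar measure. His theorem covers the infinite dimensional torus. The Hilbert cube is the same measure space as this torus, but it is not a group, and there the question is more delicate.

Let $Q=[-1,1]^{\Np}$, and let $\mu$ be the product of the normalized Lebesgue measures. We call a metric $d$ on $Q$ \emph{admissible} if it induces the product topology and $d(x,y)$ depends only on $x-y$. A Borel measure on $Q$ is \emph{$d$-invariant} if it takes the same value on any two Borel sets that are isometric with respect to $d$. The isometry need not extend to $Q$. The basic admissible metrics are
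$$d_{w,p}(x,y)=\|wx-wy\|_p=\Big(\sum_j w_j^p|x_j-y_j|^p\Big)^{1/p},$$
where $1\leq p<\infty$ and $w\in\ell_p$ has positive coordinates.

S.~Ulam conjectured that $\mu$ is $d_{w,2}$-invariant, see \cite{M1,M2}. This is a relative of the Banach--Ulam problem \cite[Problem~2]{SB} on finitely additive invariant measures; for both questions see also the recent preprint of G.~Tomkowicz \cite{T}. J.~Mycielski \cite{M1,M2} showed that isometric \emph{open} sets have the same measure, and he asked about closed sets. By inner regularity, the case of closed sets is equivalent to full invariance. J.~W.~Fickett \cite{Fi} proved the conjecture for very rapidly decreasing weights, S.-M.~Jung and E.~Kim \cite{JK} weakened his assumption, and Jung \cite{J} gave a proof for all $w\in\ell_2$. These three papers rely on Euclidean geometry. Mycielski's method applies to every admissible metric, just as Bandt's theorem applies to every invariant metric on the torus. Thus the following general form of the problem remained.

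\begin{problem}\label{p:U}
Is $\mu$ invariant with respect to every admissible metric?
\end{problem}

We show that the answer is negative, even for arbitrarily small linear perturbations of one of Ulam's own metrics.

\begin{MT}[Main Theorem]
Let $1\leq p<\infty$. There is a positive $w\in\ell_p$ such that for every $0<\varepsilon<1$ there is a linear operator $S\colon\ell_p\to\ell_p$ with $\|S-\Id\|<\varepsilon$ for which the admissible metric $d(x,y)=\|S(wx-wy)\|_p$ has the following properties.
\begin{enumerate}[(i)]
\item There are isometric compact sets $A,B\subseteq Q$ with $\mu(A)>1-\varepsilon$ and $\mu(B)=0$.
\item No non-zero finite Borel measure on $Q$ is $d$-invariant.
\end{enumerate}
\end{MT}

For $p=2$ the space $(Q,d)$ is a compact parallelepiped in Hilbert space whose edges are almost orthogonal. Alternatively, we can give up the inner product and keep the reflection symmetries of the cube.

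\begin{theorem}\label{t:lattice}
For every $\varepsilon>0$ there is an admissible metric $d(x,y)=\|x-y\|$, where the norm $\|x\|$ is an increasing function of the numbers $|x_j|$, such that a compact set of measure greater than $1-\varepsilon$ is isometric to a compact null set.
\end{theorem}

The perturbation in the Main Theorem cannot be omitted for any $p$.

\begin{theorem}\label{t:lp}
If $1\leq p<\infty$ and $w\in\ell_p$ is positive, then $\mu$ is $d_{w,p}$-invariant.
\end{theorem}

The case $p=2$ is the result of \cite{J}, for which we obtain a short independent proof. To our knowledge the theorem is new for $p\neq2$. It includes the usual metric $\sum_j2^{-j}|x_j-y_j|$.

The starting point for our last theorem is a paper of R.~Balka and A.~M\'ath\'e \cite{BM}. R.~O.~Davies \cite{D} had found a Cantor set which has positive and finite $h$-Hausdorff measure $\mathcal H^h$ for no gauge function $h$. Answering a question from \cite{CDM}, Balka and M\'ath\'e showed that such sets are exceptional. The generic compact subset of a perfect Polish space is \emph{balanced} in the sense of \cite{B}: it is built along a tree whose branching numbers satisfy $a_{n+1}\geq na_1\cdots a_n$. A gauge function can then be fitted to the set, and the resulting measure controls all weak contractions.

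In the Main Theorem a similar tree indexes the coordinates of the cube, and each level is so much larger than the previous one that it can store it almost for free. Fitting the gauge function to the metric gives an analogue of the theorem of Balka and M\'ath\'e for cubes. Here $\mathcal A(X)$ is the uniform closure of the maps $Q\to X$ of the form $x\mapsto\sum_{j\leq n}x_jv_j$.

\begin{theorem}\label{t:generic}
Let $X$ be an infinite dimensional Banach space. For the generic $T\in\mathcal A(X)$ the formula $d_T(x,y)=\|Tx-Ty\|$ defines an admissible metric, and there is a gauge function $h$ such that $\mu=\mathcal H^h$ on the Borel subsets of $(Q,d_T)$. In particular, $\mu$ is $d_T$-invariant.
\end{theorem}

By contrast, the cubes of the Main Theorem satisfy $\mathcal H^h(Q)\in\{0,\infty\}$ for every $h$, like the set of Davies. Counterexamples to Problem~\ref{p:U} are dense in $\mathcal A(\ell_p)$, see Remark~\ref{r:dense}.

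Section~\ref{s:prelim} fixes the notation and lists the classical facts we need. In Section~\ref{s:def} we define balanced metrics. In Section~\ref{s:main} we prove the Main Theorem and Theorem~\ref{t:lattice}. Theorems~\ref{t:lp} and~\ref{t:generic} are proved in Sections~\ref{s:lp} and~\ref{s:generic}, respectively.

\section{Preliminaries}\label{s:prelim}

The coordinates of $Q$ and $\ell_p$ may be indexed by any countably infinite set, and $wx$ denotes the coordinatewise product. As $Q$ is compact, every metric that is continuous on $Q\times Q$ induces the product topology.

Divide each of the first $n$ factors of $Q$ into $2^n$ equal closed intervals and leave the other factors intact. The resulting products are the \emph{boxes of order $n$}. They are translates of each other. If $K\subseteq Q$ is compact, then the union of the boxes of order $n$ meeting $K$ decreases to $K$, so the sum of their measures tends to $\mu(K)$.

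By a \emph{gauge function} we mean a non-decreasing, right-continuous $h\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. For a subset $A$ of a metric space let $\mathcal H^h_\delta(A)$ be the infimum of $\sum_kh(\diam E_k)$ over the countable covers of $A$ by sets $E_k$ of diameter at most $\delta$, and let $\mathcal H^h(A)=\sup_{\delta>0}\mathcal H^h_\delta(A)$. This is a Borel measure which agrees on isometric sets, see \cite{Ro}. A property holds for the \emph{generic} element of a complete metric space if it holds on a dense $G_\delta$ set.

We write $\vol$ for Lebesgue measure in the dimension clear from the context. We use Rademacher's theorem, the theorems of Lebesgue, Vitali and Steinhaus, and the following facts.
\begin{enumerate}[(F1)]
\item If $C\subseteq\R^n$ is compact then $\vol\big(\frac12(C-C)\big)\geq\vol C$. This is a case of the Brunn--Minkowski inequality \cite[3.2.41]{Fe}.
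\item If $F\colon\R^n\to[0,\infty)$ is integrable and log-concave, then the image of the measure $F(u)\,du$ under a non-zero linear functional has a log-concave density \cite{P}.
\item If $\Psi\colon\R^n\to\R^n$ is Lipschitz and one-to-one on a Borel set $G$, then $\int_G|\det D\Psi|=\vol\Psi(G)$, see \cite[3.2.3]{Fe}.
\item Every Lipschitz map from an interval into $\ell_1$ is almost everywhere differentiable in norm, see \cite[Chapter~5]{BL}.
\end{enumerate}

\section{The definition of balanced metrics}\label{s:def}

Let $1\leq p<\infty$ be fixed. The index sets below are those of \cite{B,BM}, with a slightly stronger growth condition.

\begin{definition}\label{d:tree}
Choose positive integers $a_n$ such that, with $N_0=1$ and $N_n=a_1\cdots a_n$,
\begin{equation}\label{e:growth}
a_n\geq2^nN_{n-1}\qquad(n\in\Np).
\end{equation}
Let $\I_n=\prod_{k=1}^n\{1,\dots,a_k\}$ and $\I=\bigcup_{n=1}^\infty\I_n$. For $u\in\R^{\I_n}$ set
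$$\|u\|_{(n)}=\Big(\frac1{N_n}\sum_{i\in\I_n}|u(i)|^p\Big)^{1/p}.$$
The \emph{averaging operator} $E_n\colon\R^{\I_n}\to\R^{\I_n}$ and the \emph{copying operator} $D_n\colon\R^{\I_n}\to\R^{\I_{n+1}}$ are given by
\begin{align*}
(E_nu)(i_1,\dots,i_n)&=\frac1{a_n}\sum_{s=1}^{a_n}u(i_1,\dots,i_{n-1},s),\\
(D_nu)(i_1,\dots,i_{n+1})&=u(i_1,\dots,i_n).
\end{align*}
\end{definition}

Jensen's inequality and the definitions give
\begin{equation}\label{e:ED}
\|E_nu\|_{(n)}\leq\|u\|_{(n)},\qquad\|D_nu\|_{(n+1)}=\|u\|_{(n)},\qquad E_{n+1}D_n=D_n.
\end{equation}
We index the coordinates of $Q$ and $\ell_p$ by $\I$, and we denote by $x^n$ the restriction of $x\in\R^{\I}$ to $\I_n$.

\begin{definition}\label{d:balanced}
For $n\in\Np$ and $i\in\I_n$ let
$$c_n=\frac1{n(n+1)},\qquad t_n=\frac4{n+2},\qquad w_i=c_nN_n^{-1/p}.$$
Then $w\in\ell_p$, since $\sum_iw_i^p=\sum_nc_n^p$. Given an integer $m\geq2$, define operators on $\R^{\I_n}$ by
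$$S_n=\begin{cases}\Id&\text{if }n<m,\\(1-t_n)\Id+t_nE_n&\text{if }n\geq m,\end{cases}$$
and let $(Sx)^n=S_nx^n$. The \emph{balanced metric of order $m$} is $d(x,y)=\|x-y\|$, where
\begin{equation}\label{e:norm}
\|x\|^p=\|S(wx)\|_p^p=\sum_{n=1}^\infty c_n^p\,\|S_nx^n\|_{(n)}^p.
\end{equation}
\end{definition}

\begin{remark}\label{r:close}
The weight $w$ does not depend on $m$. By \eqref{e:ED} we have $\|S-\Id\|\leq2t_m$ on $\ell_p$. Hence
$$(1-2t_m)d_{w,p}\leq d\leq(1+2t_m)d_{w,p},$$
and $d$ is an admissible metric whenever $2t_m<1$.
\end{remark}

\section{The Main Theorem}\label{s:main}

We can now answer Problem~\ref{p:U}.

\begin{theorem}[Main Theorem]\label{t:main}
Let $1\leq p<\infty$. There is a positive $w\in\ell_p$ such that for every $0<\varepsilon<1$ there is a linear operator $S\colon\ell_p\to\ell_p$ with $\|S-\Id\|<\varepsilon$ for which the admissible metric $d(x,y)=\|S(wx-wy)\|_p$ has the following properties.
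\begin{enumerate}[(i)]
\item There are isometric compact sets $A,B\subseteq Q$ with $\mu(A)>1-\varepsilon$ and $\mu(B)=0$.
\item No non-zero finite Borel measure on $Q$ is $d$-invariant.
\end{enumerate}
\end{theorem}

The isometry will move each level of the tree, from the $m$th on, to the next level. The next level has smaller weight, so the coordinates have to be magnified. The operator $S_n$ makes room for this: it shrinks a typical vector, but it fixes every vector copied from the previous level. The proof rests on two lemmas.

\begin{lemma}\label{l:shift}
Let $d$ be the balanced metric of order $m$, where $2t_m<1$. The compact set
$$A=\left\{x\in Q:|(E_nx^n)(i)|\leq\tfrac12\text{ for all }n\geq m\text{ and }i\in\I_n\right\}$$
satisfies $\mu(A)\geq1-2^{2-m}$, and it is isometric to a subset of $\{x\in Q:x^m=0\}$.
\end{lemma}

\begin{proof}
The coordinates of $E_nx^n$ consist of $N_{n-1}$ averages, each repeated $a_n$ times. With respect to $\mu$ each average has mean $0$ and variance $1/(3a_n)$. Chebyshev's inequality and \eqref{e:growth} imply
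$$\mu(Q\setminus A)\leq\sum_{n=m}^\infty\frac{4N_{n-1}}{3a_n}\leq\frac43\sum_{n=m}^\infty2^{-n}\leq2^{2-m}.$$

Define a linear map $V\colon\R^{\I}\to\R^{\I}$ by $(Vx)^n=x^n$ for $n<m$, $(Vx)^m=0$, and
$$(Vx)^{n+1}=\frac{c_n}{c_{n+1}}D_nS_nx^n\qquad(n\geq m).$$
By \eqref{e:ED} we have $S_{n+1}D_n=D_n$, so for $n\geq m$
$$c_{n+1}\|S_{n+1}(Vx)^{n+1}\|_{(n+1)}=c_n\|D_nS_nx^n\|_{(n+1)}=c_n\|S_nx^n\|_{(n)}.$$
Thus the series \eqref{e:norm} for $Vx$ arises from the series for $x$ by inserting a zero term. Therefore $\|Vx-Vy\|=\|x-y\|$ for all $x,y\in Q$.

It remains to check that $V(A)\subseteq Q$. If $x\in A$, $n\geq m$ and $i\in\I_n$, then
$$|(S_nx^n)(i)|\leq(1-t_n)+\frac{t_n}2=\frac n{n+2}=\frac{c_{n+1}}{c_n}.$$
Hence every coordinate of $(Vx)^{n+1}$ lies in $[-1,1]$. The same is obvious for the first $m$ levels.
\end{proof}

\begin{lemma}\label{l:unique}
If $d$ is admissible and $\nu$ is a finite $d$-invariant Borel measure on $Q$, then $\nu=\nu(Q)\mu$.
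\end{lemma}

\begin{proof}
A set of the form $\{x\in Q:x_j=t\}$ has infinitely many disjoint translates in $Q$, so it is $\nu$-null. Thus the boxes of order $n$ overlap in $\nu$-null sets. They are pairwise isometric, so $\nu(R)=\nu(Q)\mu(R)$ for each of them. By uniform continuity, $\nu$ and $\nu(Q)\mu$ give the same integral to every continuous function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $w$ be as in Definition~\ref{d:balanced}. Choose $m$ with $2t_m<\varepsilon$ and $2^{2-m}<\varepsilon$, and let $d$ be the balanced metric of order $m$. By Remark~\ref{r:close} we have $\|S-\Id\|<\varepsilon$ and $d$ is admissible. Let $A$ be the set of Lemma~\ref{l:shift}, and let $B$ be its isometric copy in $\{x\in Q:x^m=0\}$. Then $B$ is compact and $\mu(B)=0$, so (i) holds. Lemma~\ref{l:unique} shows that (i) implies (ii).
\end{proof}

In the second example copying and magnifying take place on alternate levels.

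\begin{proof}[Proof of Theorem~\ref{t:lattice}]
Let $M_1$ be a singleton. Given the finite set $M_k$, choose an integer $n_k>3\cdot2^k\,\#M_k/\varepsilon$ and let $M_{k+1}=M_k\times\{-1,1\}^{n_k}$. We index the coordinates of $Q$ by the disjoint union of all the sets $M_k$ and $M_k\times\{1,\dots,n_k\}$. For a bounded vector $x$ let $u_k$ and $v_k$ be its restrictions to these sets, and put
$$\alpha_k(x)=\max_{i\in M_k}|u_k(i)|,\qquad\beta_k(x)=\max_{i\in M_k}\frac1{n_k}\sum_{s=1}^{n_k}|v_k(i,s)|,$$
$$\|x\|=\sum_{k=1}^\infty\left(\tfrac23\right)^k\big(\alpha_k(x)+\beta_k(x)\big).$$
This norm is increasing in the absolute values of the coordinates. The series converges uniformly on $Q-Q$, so the associated metric is admissible.

Let $Vx$ be the vector with restrictions $u_k'$ and $v_k'$, where
$$u_1'=0,\qquad v_k'(i,s)=u_k(i),\qquad u_{k+1}'(i,\sigma)=\frac3{2n_k}\sum_{s=1}^{n_k}\sigma_sv_k(i,s).$$
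Then $V$ is linear, $\alpha_1(Vx)=0$, $\beta_k(Vx)=\alpha_k(x)$, and $\alpha_{k+1}(Vx)=\frac32\beta_k(x)$. Hence $\|Vx\|=\|x\|$, and $V$ maps the compact set
$$A=\left\{x\in Q:\beta_k(x)\leq\tfrac23\text{ for all }k\right\}$$
into the null set $\{x\in Q:u_1=0\}$. The absolute value of a coordinate has mean $1/2$ and variance $1/12$, so Chebyshev's inequality yields $\mu(Q\setminus A)\leq\sum_k3\,\#M_k/n_k<\varepsilon$.
\end{proof}

\section{Weighted $\ell_p$ metrics}\label{s:lp}

In this section we prove Theorem~\ref{t:lp}. We fix $1\leq p<\infty$, index the coordinates by $\Np$, and endow $\R^n$ with the $\ell_p$ norm.

\begin{definition}
For a positive $r\in\ell_p$ let $Q_r=\{y\in\ell_p:|y_j|\leq r_j\text{ for all }j\}$. For $\lambda,s>0$ let
$$g_\lambda(s)=\begin{cases}s\left(\int_0^se^{-\lambda t^p}\,dt\right)^{-1}&\text{if }p>1,\\1+2\lambda s&\text{if }p=1.\end{cases}$$
\end{definition}

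We have $1\leq g_\lambda(s)\leq e^{2\lambda s^p}$, so $\prod_jg_\lambda(r_j)$ converges for every positive $r\in\ell_p$. Moreover,
\begin{equation}\label{e:ratio}
\lim_{\lambda\to\infty}\frac{g_\lambda(s)}{g_\lambda(s')}=\frac s{s'}\qquad(s,s'>0).
\end{equation}
Theorem~\ref{t:lp} will follow from a finite dimensional inequality.

\begin{theorem}\label{t:ineq}
Let $P=\prod_{i=1}^n[-w_i,w_i]$ with $w_i>0$, and let $r\in\ell_p$ be positive. If $C\subseteq P$ is compact and $\psi\colon C\to Q_r$ preserves distances, then for every $\lambda>0$
$$\frac{\vol C}{\vol P}\prod_{i=1}^ng_\lambda(w_i)\leq\prod_{j=1}^\infty g_\lambda(r_j).$$
\end{theorem}

We may assume $\vol C>0$. We extend each coordinate function $\psi_j$ of $\psi$ to a Lipschitz function on $\R^n$. The next two lemmas describe $\psi$ in the cases $p>1$ and $p=1$.

\begin{lemma}\label{l:affine}
If $p>1$, then there are a compact set $C'\subseteq C$ with $\vol C'=\vol C$ and a linear isometric embedding $L\colon\R^n\to\ell_p$ such that $\psi(y)-\psi(y')=L(y-y')$ for all $y,y'\in C'$.
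\end{lemma}

\begin{proof}
As $\ell_p$ is strictly convex, $\psi$ is affine on the intersection of $C$ with any line. For each direction $\theta$, the points $x\in C$ that are isolated in $C\cap(x+\R\theta)$ form a null set, since each line of direction $\theta$ contains only countably many of them. By the theorems of Fubini and Rademacher we can fix $x\in C$ such that every $\psi_j$ is differentiable at $x$, and $x$ is a limit point of $C\cap(x+\R\theta)$ for almost every $\theta$.

Let $L_j$ be the derivative of $\psi_j$ at $x$. On $C\cap(x+\R\theta)$, for $\theta$ as above, the slope of the affine function $\psi_j$ must be $L_j\theta$. Hence the compact set
$$C'=\{y\in C:\psi_j(y)=\psi_j(x)+L_j(y-x)\text{ for all }j\}$$
has full measure in $C$. Let $Lu=(L_ju)_{j\in\Np}$. For $u\in C'-C'$ we have $Lu\in\ell_p$ and $\|Lu\|_p=\|u\|_p$. By Steinhaus' theorem $C'-C'$ is a neighborhood of $0$, so the same holds for all $u\in\R^n$.
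\end{proof}

\begin{lemma}\label{l:one}
If $p=1$, then there is a Borel set $G\subseteq C$ with $\vol G=\vol C$ on which all partial derivatives $\partial_i\psi_j$ exist, such that the following hold with $G_{ij}=\{x\in G:\partial_i\psi_j(x)\neq0\}$.
\begin{enumerate}[(1)]
\item\label{o1} $\sum_j|\partial_i\psi_j(x)|=1$ for all $x\in G$ and $i\leq n$.
\item\label{o2} If $x\in G_{ij}$, $y\in C$ and $y_i\neq x_i$, then $\psi_j(y)\neq\psi_j(x)$.
\item\label{o3} For each $j$ the sets $\psi_j(G_{1j}),\dots,\psi_j(G_{nj})$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict $\psi$ to the intersection of $C$ with a line parallel to the $i$th basis vector $e_i$, and extend it affinely across the gaps. By (F4) this curve is differentiable almost everywhere. At almost every point of the intersection its derivative has norm $1$ and has coordinates $\partial_i\psi_j$. Thus we can choose a Borel set $G\subseteq C$ of full measure such that \eqref{o1} holds, and every $x\in G$ is a density point of $C$ and a two-sided limit point of $C\cap(x+\R e_i)$ for each $i$.

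Let $x\in G_{ij}$ and $y\in C$ with $y_i\neq x_i$. We claim that
\begin{equation}\label{e:sign}
\sgn\big(\psi_j(y)-\psi_j(x)\big)=\sgn\big(\partial_i\psi_j(x)\big)\sgn(y_i-x_i).
\end{equation}
Choose $z=x+te_i\in C$ with $z_i$ strictly between $x_i$ and $y_i$, and with $|t|$ so small that \eqref{e:sign} holds for $z$ in place of $y$. Then $\|x-y\|_1=\|x-z\|_1+\|z-y\|_1$. The same equality holds for the images, so $\psi_j(z)$ lies in the closed interval with endpoints $\psi_j(x)$ and $\psi_j(y)$. This gives \eqref{e:sign}, and hence \eqref{o2}.

Suppose that $x\in G_{ij}$, $y\in G_{kj}$, $i\neq k$ and $\psi_j(x)=\psi_j(y)$. Then $y_k=x_k$ by \eqref{o2}. Applying \eqref{e:sign} at both $x$ and $y$, we see that the non-zero values of $(z_i-x_i)(z_k-x_k)$, $z\in C$, all have the same sign. This is impossible, as $x$ is a density point of $C$. Therefore \eqref{o3} holds.
\end{proof}

In the next proof the case $p>1$ uses a one-factor-at-a-time correlation argument in the spirit of \v Sid\'ak's inequality \cite{S}. The case $p=1$ is related to the $\ell_1$ intrinsic volumes of T.~Leinster \cite{L}.

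\begin{proof}[Proof of Theorem~\ref{t:ineq}]
First let $p>1$, and take $C'$ and $L=(L_j)$ from Lemma~\ref{l:affine}. The set $K=\{u\in P:Lu\in Q_r\}$ is compact, convex and symmetric. It contains $\frac12(C'-C')$, so $\vol K\geq\vol C$ by (F1). Let $f(t)=e^{-\lambda|t|^p}$, and for $k\geq0$ consider the even log-concave functions
$$F_k(u)=\mathbf 1_K(u)\prod_{j=1}^kf(L_ju).$$
We claim that
\begin{equation}\label{e:step}
\int F_k\geq\frac1{g_\lambda(r_k)}\int F_{k-1}\qquad(k\geq1).
\end{equation}
If $L_k=0$, this follows from $g_\lambda\geq1$. Otherwise, by (F2), the image of $F_{k-1}(u)\,du$ under $L_k$ has an even log-concave density $\rho$, which vanishes outside $[-r_k,r_k]$. Both $\rho$ and $f$ are non-increasing on $[0,r_k]$, so Chebyshev's integral inequality gives
$$\int F_k=2\int_0^{r_k}f\rho\geq\Big(\frac1{r_k}\int_0^{r_k}f\Big)\cdot2\int_0^{r_k}\rho=\frac1{g_\lambda(r_k)}\int F_{k-1}.$$
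Since $L$ preserves the norm, $F_k(u)$ decreases to $\mathbf 1_K(u)\prod_{i=1}^nf(u_i)$ as $k\to\infty$. Iterating \eqref{e:step}, we obtain
$$\frac{\vol C}{\prod_{j=1}^\infty g_\lambda(r_j)}\leq\int_P\prod_{i=1}^nf(u_i)\,du=\frac{\vol P}{\prod_{i=1}^ng_\lambda(w_i)},$$
as required.

Now let $p=1$, and put $\alpha=\vol C/\vol P$. With the notation of Lemma~\ref{l:one}, let $l_{ij}$ be the Lebesgue measure of the analytic set $\psi_j(G_{ij})\subseteq[-r_j,r_j]$. By \eqref{o3} we have $\sum_il_{ij}\leq2r_j$, and the sets $G_{1j},\dots,G_{nj}$ are pairwise disjoint.

Fix a non-empty $I\subseteq\{1,\dots,n\}$. By Fubini's theorem there is a translate $H$ of the coordinate subspace $\R^I$ with $\vol(G\cap H)\geq\alpha\prod_{i\in I}2w_i$. For $\sigma\colon I\to\Np$ let $G_\sigma=H\cap\bigcap_{i\in I}G_{i\sigma(i)}$. This set is empty unless $\sigma$ is injective. The Lipschitz map $(\psi_{\sigma(i)})_{i\in I}\colon H\to\R^I$ is one-to-one on $G_\sigma$ by \eqref{o2}, its matrix of partial derivatives is diagonal there, and it maps $G_\sigma$ into $\prod_{i\in I}\psi_{\sigma(i)}(G_{i\sigma(i)})$. Thus \eqref{o1} and (F3) imply
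$$\alpha\prod_{i\in I}2w_i\leq\vol(G\cap H)=\sum_\sigma\int_{G_\sigma}\prod_{i\in I}|\partial_i\psi_{\sigma(i)}|\leq\sum_\sigma\prod_{i\in I}l_{i\sigma(i)},$$
where the sums run over the injective maps $\sigma\colon I\to\Np$. For $I=\emptyset$ the inequality between the two ends reads $\alpha\leq1$. Multiplying by $\lambda^{\#I}$ and summing over $I$, we get
$$\alpha\prod_{i=1}^n(1+2\lambda w_i)\leq\sum_I\sum_\sigma\prod_{i\in I}\lambda l_{i\sigma(i)}\leq\prod_{j=1}^\infty\Big(1+\lambda\sum_{i=1}^nl_{ij}\Big)\leq\prod_{j=1}^\infty(1+2\lambda r_j).$$
The middle inequality holds because different pairs $(I,\sigma)$ give different terms in the expansion of the product over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lp}]
Let $\varphi\colon A\to B$ be an isometry between Borel subsets of $(Q,d_{w,p})$. By symmetry and inner regularity it suffices to prove that $\mu(K)\leq\mu(\varphi(K))$ for every compact $K\subseteq A$.

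Let $R$ be a box of order $k$, and let $K_R=K\cap\varphi^{-1}(R)$. The set $wR$ is a translate of $Q_r$, where $r_j=2^{-k}w_j$ for $j\leq k$ and $r_j=w_j$ for $j>k$. For each $n$, Fubini's theorem allows us to fix the coordinates beyond the $n$th so that the corresponding section $C$ of $wK_R$ satisfies $\vol C/\vol P\geq\mu(K_R)$, where $P=\prod_{i=1}^n[-w_i,w_i]$. This section is compact and embeds isometrically into $Q_r$. Applying Theorem~\ref{t:ineq} and letting $n\to\infty$, we obtain
$$\mu(K_R)\leq\prod_{j=1}^\infty\frac{g_\lambda(r_j)}{g_\lambda(w_j)}=\prod_{j=1}^k\frac{g_\lambda(r_j)}{g_\lambda(w_j)}.$$
Letting $\lambda\to\infty$ and using \eqref{e:ratio} gives $\mu(K_R)\leq\prod_{j=1}^kr_j/w_j=\mu(R)$. Now sum over the boxes of order $k$ that meet $\varphi(K)$, and let $k\to\infty$. This yields $\mu(K)\leq\mu(\varphi(K))$.
\end{proof}

\begin{remark}
Our argument does not cover the metrics $\sup_jw_j|x_j-y_j|$, and we leave that case open.
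\end{remark}

\section{Generic cubes}\label{s:generic}

Let $X$ be an infinite dimensional Banach space. In \cite{BM} the generic compact set is studied through the finite sets approximating it. Here their role is taken by finite dimensional parallelepipeds.

\begin{definition}
Let $\mathcal A(X)$ be the closure, in the Banach space of continuous maps $Q\to X$, of the maps $Tx=\sum_{j=1}^nx_jv_j$ with $n\in\Np$ and $v_j\in X$. Such a map is \emph{elementary of rank $n$} if $v_1,\dots,v_n$ are linearly independent. For $T\in\mathcal A(X)$ and $r\geq0$ let
$$h_T(r)=\sup\{\mu(E):E\subseteq Q\text{ is compact and }\diam T(E)\leq r\}.$$
\end{definition}

For every $k$ the elementary maps of rank at least $k$ are dense in $\mathcal A(X)$. Every $T\in\mathcal A(X)$ satisfies $Tx-Ty=2T\big(\frac{x-y}2\big)$, so $d_T$ is an admissible metric whenever $T$ is one-to-one.

\begin{lemma}\label{l:usc}
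The function $(T,r)\mapsto h_T(r)$ is upper semicontinuous. If $T$ is one-to-one, then $h_T$ is a gauge function.
\end{lemma}

\begin{proof}
Let $T_k\to T$ and $r_k\to r$, and assume that $h_{T_k}(r_k)\to c$. Choose non-empty compact sets $E_k$ with $\diam T_k(E_k)\leq r_k$ and $\mu(E_k)\to c$. Along a subsequence they converge in the Hausdorff metric to a compact set $E$, and $\diam T(E)\leq r$. Every neighborhood of $E$ contains infinitely many $E_k$, so $\mu(E)\geq c$. Thus $h_T(r)\geq c$.

The function $h_T$ is non-decreasing and upper semicontinuous, hence right-continuous. Non-empty open sets have positive measure, so $h_T(r)>0$ for $r>0$. If $T$ is one-to-one then $h_T(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
For $k\in\Np$ let $\mathcal G_k$ be the set of those $T\in\mathcal A(X)$ for which
\begin{enumerate}[(a)]
\item $Tx\neq Ty$ whenever $\max_{j\leq k}|x_j-y_j|\geq1/k$;
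\item $Q$ has a finite cover by sets $E_l$ such that $\diam T(E_l)<1/k$ for all $l$ and $\sum_lh_T(\diam T(E_l))<1+1/k$.
\end{enumerate}
Condition (a) is open by compactness, and (b) is open by Lemma~\ref{l:usc}.

To see that $\mathcal G_k$ is dense, we show that it contains every elementary $T$ of rank $n\geq k$. Clearly (a) holds. Endow $\R^n$ with the norm $\|\sum_{j\leq n}u_jv_j\|$, and write the volume of a ball of diameter $r$ as $2^n\kappa r^n$. If $E\subseteq Q$ is compact with $\diam T(E)\leq r$ and $E'$ is its projection to $\R^n$, then $\frac12(E'-E')$ lies in a ball of diameter $r$. So (F1) gives $h_T(r)\leq\kappa r^n$.

By Vitali's theorem almost all of $[-1,1]^n$ is covered by disjoint open balls contained in it, each of diameter less than $1/k$. The remaining null set can be covered by such small open balls of arbitrarily small total volume. By compactness we obtain a finite cover of $[-1,1]^n$ by balls of diameters $r_l<1/k$ with $\sum_l\kappa r_l^n<1+1/k$. Their preimages in $Q$ witness (b).

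Now let $T$ belong to the dense $G_\delta$ set $\bigcap_k\mathcal G_k$. By (a) it is one-to-one, so $d_T$ is admissible and $h=h_T$ is a gauge function. By (b) we have $\mathcal H^h(Q)\leq1$. The closure of any $E\subseteq Q$ has $\mu$-measure at most $h(\diam T(E))$, so $\mu(A)\leq\mathcal H^h(A)$ for every Borel set $A$. Applying this also to $Q\setminus A$, we conclude that $\mu(A)=\mathcal H^h(A)$.
\end{proof}

\begin{remark}\label{r:dense}
For $X=\ell_p$, $1\leq p<\infty$, the one-to-one maps $T$ for which $\mu$ is not $d_T$-invariant are dense in $\mathcal A(X)$. Indeed, it is enough to approximate an elementary map $T_0$ of rank $n$ whose vectors $v_j$ are supported on a finite set $F$. Identify $Q$ with $[-1,1]^n\times Q$, regard $S(wx)$ from the Main Theorem as a vector supported outside $F$, and let $T(u,x)=T_0u+\delta S(wx)$ with a small $\delta>0$. Then $[-1,1]^n\times A$ and $[-1,1]^n\times B$ are isometric with respect to $d_T$, and only the first has positive measure.
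\end{remark}

\end{document}
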